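\documentclass[preprint,fleqn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Li{{\rm Li}}
\def\B{{\rm B}}

\begin{document}
\title{Scalar and tensor massive light-front gauge Feynman integrals at any number of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spurious poles of the light-front gauge make its Feynman integrals harder than covariant ones. General closed formulas exist at one loop, whereas the two-loop literature mostly gives pole parts or particular massless families. We integrate the Mandelstam-Leibbrandt poles exactly at any number of loops, for arbitrary masses, exponents, tensor rank and Euclidean external momenta. An integral with $R$ independent light-cone denominators becomes an integral over the Feynman parameters of its covariant propagators alone, with an explicit sum of $2^R$ terms as its integrand. We prove that dependent denominators reduce to this case. The known massive tadpoles are the case of one loop and one denominator. As an application, we obtain the scalar and vector two-loop massive tadpoles in any dimension in terms of Gauss functions, together with their finite parts in four dimensions.
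\end{abstract}

\maketitle

\section{Introduction}

A perturbative calculation in a gauge theory begins with a choice of gauge, and this choice decides which Feynman integrals must be done. In the light-cone gauge, $n\cdot A=0$ with $n^2=0$, the ghosts decouple, but the gluon propagator acquires the spurious pole $1/n\cdot k$. The Mandelstam-Leibbrandt (ML) prescription \cite{ML} defines this pole by means of a second light-like vector $n^*$, in a way that permits the Wick rotation. Tables of the resulting integrals, chiefly of their divergent parts, can be found in \cite{Books}.

At one loop the finite parts are also available. Suzuki and Suzuki \cite{SS} used the negative dimensional integration method (NDIM) to express the scalar and vector massive tadpoles, with arbitrary exponents, through Gauss hypergeometric functions. Alfaro \cite{Alfaro1} had obtained an Euler integral for the scalar one from a scaling symmetry, and has since extended it to $n^2\neq0$ \cite{Alfaro2}. Less is known at higher orders. The matrix method of Leibbrandt and Williams \cite{LW1,LW2} performs the two-loop momentum integrations for any masses, but leaves an additional Schwinger parameter for each spurious denominator. They used it to find the divergent part of the two-loop quark self-energy. Suzuki and Schmidt \cite{SSch} derived multiple hypergeometric series for a massless two-loop family. We know of no formula that integrates the spurious poles of a general graph.

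Here we derive such a formula, Eq.~(\ref{main}), and extend it to arbitrary numerators and to linearly dependent denominators. The additional Schwinger parameters can be integrated because their integrand is the pull-back of a holomorphic form, so that only the boundary of the integration region matters. We then evaluate the two-loop massive tadpoles, Eqs.~(\ref{T}), (\ref{Tplus}) and (\ref{Tminus}). They include two integrals from the quark self-energy of \cite{LW2}, where only their pole parts were determined.

Several ingredients come from other subjects. Budzik {\it et al.} \cite{Operatope} turn Schwinger integrals into transforms of a region in a similar way, for massless holomorphic field theories. The convex decomposition (\ref{convex}) is classical in weighted least squares \cite{BT}, and we use the polytope formula of Brion and Lawrence \cite{Brion}. Regularized products of holomorphic poles, tested against functions of compact support, are treated in \cite{BS}. We give a direct proof of what we need for Gaussian weights.

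Our conventions are as follows. We work after the Wick rotation $k^0={\rm i}k_4$, with real Euclidean external momenta, and normalize the null vectors by
\be
n\cdot k=k_3+{\rm i}k_4,\qquad n^*\!\cdot k=k_3-{\rm i}k_4,\qquad n\cdot n^*=2 .
\ee
Thus $k^2=k_\perp^2+(n\cdot k)(n^*\!\cdot k)$, and $(n\cdot k)(n^*\!\cdot k)=-2k^+k^-$. For $z=n\cdot k$ and a positive integer $j$, the ML prescription replaces $z^{-j}$ by the limit $\eta\to0^+$ of
\be
[z^{-j}]_\eta=\left(\frac{\bar z}{|z|^2+\eta}\right)^{j}
=\frac{\bar z^{\,j}}{(j-1)!}\int_0^\infty ds\,s^{j-1}e^{-s(|z|^2+\eta)} . \label{MLdef}
\ee
Factors of $(2\pi)^D$ are omitted, and $F(a,b;c)$ stands for ${}_2F_1(a,b;c\,|\,w)$ with
\be
w=\frac{2p^+p^-}{m^2}=-\frac{(n\cdot p)(n^*\!\cdot p)}{m^2}.
\ee

\section{Massive Multi-loop Light-cone Feynman Integral}

Consider $L$ loop momenta, $E$ covariant propagators and $R$ light-cone denominators:
\bea
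{\cal T}&=&\int\prod_{a=1}^Ld^Dk_a\;\frac{{\cal N}(k)}{\prod_{e=1}^E(q_e^2+m_e^2)^{i_e}\,\prod_{r=1}^Rz_r^{\,j_r}}, \label{general}\\
q_e&=&\sum_a\ell_{ea}k_a+p_e,\qquad z_r=n\cdot\Big(\sum_ab_{ra}k_a+P_r\Big).
\eea
The numerator ${\cal N}$ is a polynomial and the $j_r$ are positive integers. The real matrix $\ell$ has rank $L$, and the real matrix $b$ has nonzero rows $b_r$.

Introduce Schwinger parameters $\alpha_e>0$ and complete the square:
\be
\sum_e\alpha_e(q_e^2+m_e^2)=\sum_{a,a'}A_{aa'}(k_a-k_a^c)\cdot(k_{a'}-k_{a'}^c)+\Phi_\emptyset,\qquad U=\det A . \label{square}
\ee
Writing $\langle\cdots\rangle$ for the normalized average with this Gaussian weight, we have
\be
{\cal T}=\pi^{LD/2}\int_0^\infty\prod_e\frac{d\alpha_e\,\alpha_e^{i_e-1}}{\Gamma(i_e)}\;U^{-D/2}e^{-\Phi_\emptyset}
\lim_{\eta\to0}\Big\langle{\cal N}\prod_r[z_r^{-j_r}]_\eta\Big\rangle . \label{Schwinger}
\ee
As is usual in dimensional regularization, this representation, continued analytically in $D$ and the $i_e$, is the definition of (\ref{general}). Our task is to evaluate the last factor. For ${\cal N}=1$ we call it $K$.

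\subsection{The Gaussian technique in Euclidean space}
\label{scalar}

The variables $z_r$ have means and covariance
\be
\mu_r=\langle z_r\rangle,\qquad \nu_r=\langle\bar z_r\rangle,\qquad
\big\langle(z_r-\mu_r)(\bar z_{r'}-\nu_{r'})\big\rangle=C_{rr'},\qquad C=bA^{-1}b^T,
\ee
and there are no $zz$ or $\bar z\bar z$ contractions. For a subset $S\subset\{1,\dots,R\}$, let $C_S$ be the corresponding principal submatrix, with $\det C_\emptyset=1$. Its inverse and its adjugate are padded with zeros to size $R\times R$.

Inserting (\ref{MLdef}) adds $\sum_rs_r|z_r|^2$ to the quadratic form. Put $\hat s={\rm diag}(s_r)$ and
\be
\Delta=\det(1+\hat sC),\qquad y=(1+C\hat s)^{-1}\nu,\qquad \beta=\hat s\,y . \label{beta}
\ee
The longitudinal part of the new form has matrix $A+b^T\hat sb$, with determinant $U\Delta$. Its stationarity condition is $\bar z=\nu-C\hat s\bar z$, so that $\bar z=y$ at the new center. Its minimum exceeds the old one by $\beta\cdot\mu$. Since the $\bar z_r$ do not contract with each other, every polynomial $g$ satisfies
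\be
\Big\langle g(\bar z)\,e^{-\sum_rs_r|z_r|^2}\Big\rangle=\frac{g(y)}{\Delta}\,e^{-\beta\cdot\mu}. \label{Gauss}
\ee

By (\ref{beta}), $y=\nu-C\beta$ and $\beta_r=s_ry_r$. Differentiating, we find $(1+\hat sC)\,d\beta={\rm diag}(y)\,ds$, and hence
\be
\det\frac{\partial\beta}{\partial s}=\frac{1}{\Delta}\prod_ry_r . \label{Jac}
\ee
The factor produced by (\ref{MLdef}) and (\ref{Gauss}) is $\Delta^{-1}\prod_rs_r^{j_r-1}y_r^{j_r}$. This equals $\prod_r\beta_r^{j_r-1}$ times the Jacobian (\ref{Jac}). Therefore
\be
\Big\langle\prod_r[z_r^{-j_r}]_\eta\Big\rangle=\int_{s_r>0}e^{-\eta\sum_r s_r}\,\beta^*\Omega,\qquad
\Omega=e^{-\beta\cdot\mu}\bigwedge_{r=1}^R\frac{\beta_r^{j_r-1}d\beta_r}{(j_r-1)!}, \label{pullback}
\ee
where $\beta^*\Omega$ is the pull-back of the holomorphic $R$-form $\Omega$ under $s\mapsto\beta(s)\in{\mathbb C}^R$.

To describe this map, write $\beta=M\nu$ with $M=(1+\hat sC)^{-1}\hat s$, and let $s^S=\prod_{r\in S}s_r$. Then
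\be
\Delta=\sum_Ss^S\det C_S,\qquad M=\frac1\Delta\sum_Ss^S\,{\rm adj}\,C_S . \label{minors}
\ee
The first identity is the expansion in principal minors. The second is its first variation with respect to $C$.

For the rest of this subsection we assume that {\it the rows $b_r$ are linearly independent}, so that $C$ is positive definite. Equation (\ref{minors}) then exhibits $\beta(s)$ as a convex combination of $2^R$ points:
\be
\beta(s)=\sum_S\frac{s^S\det C_S}{\Delta}\,\beta^S,\qquad \beta^S\equiv C_S^{-1}\nu . \label{convex}
\ee
The point $\beta^S$ satisfies $\beta_r=0$ for $r\notin S$, and $y_r=(\nu-C\beta)_r=0$ for $r\in S$.

Set $s_r=t_r/(1-t_r)$ and multiply the numerators and the denominator in (\ref{convex}) by $\prod_r(1-t_r)$. The denominator is then positive on the closed cube $0\le t_r\le1$, so the map is smooth there and we may put $\eta=0$ in (\ref{pullback}). Only sets without $r$ contribute on the face $t_r=0$, and only sets containing $r$ on the face $t_r=1$. Thus
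\be
\beta_r=0\quad{\rm on}\quad t_r=0,\qquad\qquad (\nu-C\beta)_r=0\quad{\rm on}\quad t_r=1 . \label{faces}
\ee

Any two continuous, piecewise smooth maps of the cube that obey (\ref{faces}) give the same integral of $\Omega$. Indeed, their linear interpolation also obeys (\ref{faces}). The form $\Omega$ is closed and vanishes on every complex hyperplane, so Stokes' theorem gives no contribution from the side faces of the interpolation.

We may therefore use a piecewise linear map. For each permutation $\sigma$ of $\{1,\dots,R\}$, let $S_l=\{\sigma(1),\dots,\sigma(l)\}$, with $S_0=\emptyset$. On the simplex $t_{\sigma(1)}\ge\dots\ge t_{\sigma(R)}$ take
\be
\beta=\sum_{l=0}^Ru_l\,\beta^{S_l},\qquad u_l=t_{\sigma(l)}-t_{\sigma(l+1)},\qquad t_{\sigma(0)}\equiv1,\quad t_{\sigma(R+1)}\equiv0 . \label{linear}
\ee
These maps agree on common faces and obey (\ref{faces}). The derivative $\partial\beta_{\sigma(h)}/\partial t_{\sigma(l)}=(\beta^{S_l}-\beta^{S_{l-1}})_{\sigma(h)}$ vanishes for $h>l$, so the Jacobian matrix is triangular. We obtain our first solution,
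\be
K=\sum_\sigma V_\sigma\int du\;e^{-\beta\cdot\mu}\prod_r\frac{\beta_r^{j_r-1}}{(j_r-1)!},\qquad V_\sigma=\prod_{l=1}^R\beta^{S_l}_{\sigma(l)} . \label{flags}
\ee
Here $\beta$ is given by (\ref{linear}), and $du=du_1\cdots du_R$ on the simplex $u_l\ge0$, $\sum_{l=0}^Ru_l=1$.

The deformation argument holds for independent complex $\mu$ and $\nu$, and (\ref{flags}) defines an entire function $K(\mu,\nu)$. By (\ref{Gauss}), a numerator $g(\bar z)$ simply inserts $g(\nu-C\beta)$ in (\ref{flags}). Higher poles are generated from simple ones by the operator
\be
{\cal D}=\prod_r\frac{1}{(j_r-1)!}\Big(-\frac{\partial}{\partial\mu_r}\Big)^{j_r-1},
\ee
which acts at fixed $\nu$, $C$ and $\Phi_\emptyset$.

A second solution has no integrations left. Take all $j_r=1$, with $C$ close to the unit matrix and $\nu$ real and close to $(1,\dots,1)$. The region ${\cal P}=\{\beta_r\ge0,\ y_r\ge0\}$ is then a slightly deformed cube with vertices $\beta^S$. By (\ref{convex}), $\beta(s)$ lies in its interior. Conversely, each interior point comes from exactly one $s$, namely $s_r=\beta_r/y_r$. The Jacobian (\ref{Jac}) is positive, so $K=\int_{\cal P}e^{-\beta\cdot\mu}d^R\beta$.

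For a polytope with exactly $R$ edges at each vertex, this integral is the sum of the integrals over the tangent cones at the vertices, each continued meromorphically in $\mu$ \cite{Brion}. The cone at $\beta^S$ has coordinates $y_r\ge0$ for $r\in S$ and $\beta_r\ge0$ for $r\notin S$, with volume factor $1/\det C_S$. In these coordinates
\be
\beta\cdot\mu=\beta^S\!\cdot\mu-\sum_{r\in S}\rho^S_r\,y_r+\sum_{r\notin S}(\mu-C\rho^S)_r\,\beta_r,\qquad \rho^S\equiv C_S^{-1}\mu .
\ee
Integrating over each cone and applying ${\cal D}$, we get
\be
K={\cal D}\sum_S\frac{(-1)^{|S|}}{W_S}\,e^{-\mu\cdot C_S^{-1}\nu},\qquad
W_S=\det C_S\prod_{r\in S}\rho_r^S\prod_{r\notin S}(\mu-C\rho^S)_r . \label{vertices}
\ee
After the denominators are cleared, both sides are analytic in $\mu$, $\nu$ and $C$ on the connected cone of positive definite matrices. Hence (\ref{vertices}) holds for all such data. Comparison with (\ref{flags}) shows that the poles at $W_S=0$ cancel in the sum. At such points the sum is understood as a limit.

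It remains to integrate over the overall scale of the $\alpha_e$. Define
\be
\Phi_S=\Phi_\emptyset+\mu\cdot C_S^{-1}\nu,\qquad \omega=\sum_ei_e-\frac{LD}{2},\qquad J=\sum_rj_r .
\ee
Under $\alpha\to\lambda\alpha$ we have $U\to\lambda^LU$, $\Phi_S\to\lambda\Phi_S$ and $\beta^S\to\lambda\beta^S$, while $\mu$, $\nu$ and $W_S$ are unchanged. Suppose that $\Phi_\emptyset>0$, as is the case if any mass is nonzero. Then for ${\cal N}=1$ we arrive at our main result:
\be
{\cal T}=\frac{\pi^{LD/2}\,\Gamma(\omega)}{\prod_e\Gamma(i_e)}\int d^E\alpha\;\delta\Big(1-\sum_e\alpha_e\Big)\frac{\prod_e\alpha_e^{i_e-1}}{U^{D/2}}\;
{\cal D}\!\!\sum_{S\subset\{1,\dots,R\}}\frac{(-1)^{|S|}}{W_S\,\Phi_S^{\,\omega}} . \label{main}
\ee
Only the Feynman parameters of the covariant propagators remain. An equivalent form without spurious poles follows from (\ref{flags}):
\be
\Gamma(\omega)\,{\cal D}\sum_S\frac{(-1)^{|S|}}{W_S\Phi_S^{\,\omega}}
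=\Gamma(\omega+J)\sum_\sigma V_\sigma\int du\,\Big(\sum_lu_l\Phi_{S_l}\Big)^{-\omega-J}\prod_r\frac{\beta_r^{j_r-1}}{(j_r-1)!} . \label{mainflags}
\ee

These quantities have a graphical meaning. Letting $s_r\to\infty$ for $r\in S$, with the other $s_r$ zero, shows that $\Phi_S$ is the minimum of (\ref{square}) subject to $z_r=0$ for $r\in S$. Suppose that $z_r=n\cdot q_r$ for lines $r$ of a graph ${\cal G}$. Then $U\Delta$ is the first Symanzik polynomial with $\alpha_r\to\alpha_r+s_r$, and the constraint removes the longitudinal flow through the lines in $S$. With ${\cal F}$ the second Symanzik polynomial without mass terms, this gives
\be
\det C_S=\frac{U_{{\cal G}\setminus S}}{U_{\cal G}},\qquad
\Phi_S=\sum_e\alpha_em_e^2+\frac{{\cal F}_{\cal G}(p_\perp)}{U_{\cal G}}+\frac{{\cal F}_{{\cal G}\setminus S}(p_\parallel)}{U_{{\cal G}\setminus S}} .
\ee
In the term labeled by $S$, the transverse momenta flow through the whole graph, and the longitudinal ones flow through the graph with the lines $S$ deleted.

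\subsection{The Gaussian technique with tensorial structure}

Multiply the weight by $\exp\sum_a\xi_a\cdot k_a$. This moves its center to $k^c+\frac12A^{-1}\xi$ and leaves $C$ unchanged. Consequently, for a numerator of any rank,
\be
\Big\langle\frac{{\cal N}(k)}{\prod_rz_r^{j_r}}\Big\rangle={\cal N}(\partial_\xi)\left[e^{\xi\cdot k^c+\frac14\xi\cdot A^{-1}\xi}\,
K\Big(\mu+\tfrac12bA^{-1}(n\cdot\xi),\,\nu+\tfrac12bA^{-1}(n^*\!\cdot\xi)\Big)\right]_{\xi=0}. \label{tensor}
\ee
The derivatives commute with $\eta\to0$, because (\ref{pullback}) converges uniformly on bounded sets of complex $\xi$. Together with (\ref{flags}) or (\ref{vertices}), this gives every tensor integral by differentiation. Each resulting term is homogeneous in $\alpha$, so the scale integral is again a gamma function.

\subsection{Linearly dependent light-cone denominators}
\label{dependent}

Feynman rules also produce dependent denominators, such as $z_1$, $z_2$ and $z_1-z_2$. It is customary to separate them by partial fractions. For multiple poles this needs justification, since the products need not be locally integrable. We now show, for arbitrary nonzero rows $b_r$, that the limit in (\ref{Schwinger}) exists and that a factor $z_r$ in the numerator lowers $j_r$ by one.

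Equations (\ref{Gauss})--(\ref{minors}) remain valid. Fix $\alpha$, let $\xi$ range over a bounded complex set, and include the shifts of (\ref{tensor}) in $\mu$ and $\nu$. Put $a_r=n\cdot P_r$. Then $\mu-a$ and $\nu-\bar a$ lie in the complex span of the columns of $b$. The constants below do not depend on $s$, $\eta$ or $\xi$.

If $C_S$ has corank two or more, its adjugate vanishes. If it has corank one, ${\rm adj}\,C_S=cc^T$ for a real vector $c$ with $c\cdot Cc=0$, that is, $c^Tb=0$. Hence (\ref{minors}) takes the form
\be
M=M_0+\sum_c\lambda_c\,cc^T,\qquad \lambda_c\ge0,
\ee
where $M_0$ is a convex combination of finitely many fixed matrices and $c$ runs over a fixed finite set. Define $Q(s)=\sum_c\lambda_c|c\cdot a|^2$. Since $c\cdot\mu=c\cdot a$ and $c\cdot\nu=c\cdot\bar a$, we have
\be
|e^{-\beta\cdot\mu}|\le{\rm const}\;e^{-Q},\qquad |\beta|\le{\rm const}\,(1+Q). \label{bounds}
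\ee

Next we bound the Jacobian. Let ${\cal V}$ be the real span of ${\rm Re}\,a$, ${\rm Im}\,a$ and the columns of $b$. For fixed $v\in{\cal V}$, $c\cdot v$ vanishes whenever $c\cdot a$ does, so also $|Mv|\le{\rm const}\,(1+Q)$. The real map $s\mapsto Mv$ has Jacobian ${\cal J}_v$, given by (\ref{Jac}) with $\nu$ replaced by $v$. It is injective where ${\cal J}_v\ne0$, because $s_r=\beta_r/y_r$ there. Comparing its image with a ball gives
\be
\int_{Q\le N}|{\cal J}_v|\,d^Rs\le{\rm const}\,(1+N)^R . \label{volume}
\ee
Now ${\cal J}_v$ is a polynomial of degree $R$ in $v$, and $\nu$ belongs to the complexification of ${\cal V}$. By polynomial interpolation, ${\cal J}_\nu$ is a combination of finitely many fixed ${\cal J}_v$ with bounded coefficients.

Summing (\ref{bounds}) and (\ref{volume}) over the shells $N-1\le Q\le N$ shows that $\beta^*\Omega$ has an integrable majorant independent of $\xi$. The limit $\eta\to0$ therefore exists uniformly in $\xi$, and so it exists for every polynomial numerator.

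For the lowering rule, say with $r=1$, we start from
\be
z\,[z^{-j}]_\eta=[z^{-(j-1)}]_\eta-\frac{\eta\,\bar z^{\,j-1}}{(|z|^2+\eta)^j}.
\ee
By (\ref{Gauss}), the last term contributes the integral (\ref{pullback}) with the Jacobian replaced by
\be
\frac{\eta}{\Delta}\prod_{r>1}y_r=\frac{\eta}{1+s_1C_{11}}\,\det\frac{\partial(\beta_2,\dots,\beta_R)}{\partial(s_2,\dots,s_R)} .
\ee
This equality is Jacobi's identity for complementary minors, applied to $(1+\hat sC)^{-1}$. At fixed $s_1$, the equation $\beta_1=s_1y_1$ determines $\beta_1$ from $\beta_2,\dots,\beta_R$. The map in $R-1$ variables is thus again injective where its Jacobian is nonzero, and the preceding estimate applies uniformly in $s_1$. Since $C_{11}>0$, the contribution is at most
\be
{\rm const}\;\eta\int_0^\infty\frac{e^{-\eta s_1}\,ds_1}{1+s_1C_{11}}={\cal O}\big(\eta\ln(1/\eta)\big).
\ee
It vanishes in the limit, uniformly in $\xi$, which proves the rule.

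Finally, a relation $\sum_rc_rb_r=0$ among the denominators present implies $\sum_rc_rz_r=c\cdot a$. If $c\cdot a\ne0$, inserting $1=\sum_rc_rz_r/(c\cdot a)$ lowers $J$. If $c\cdot a=0$, let $h$ be the first index with $c_h\neq0$ and insert $1=-\sum_{r>h}c_rz_r/(c_hz_h)$. This keeps $J$ fixed and raises $(j_1,\dots,j_R)$ in lexicographic order. The procedure terminates, and its coefficients do not depend on $\alpha$. Every integral (\ref{general}) is therefore a finite combination of those already solved.

\subsection{The two-loop massive tadpole}

We apply the result, in $D=4-2\epsilon$, to
\be
\{T,\;T^\kappa\}=\int\frac{d^Dk_1\,d^Dk_2\;\;\{1,\;k_1^\kappa\}}{[(k_1-p)^2+m^2]\,[(k_2-p)^2+m^2]\,(k_1-k_2)^2\,(n\cdot k_1)(n\cdot k_2)} . \label{twoloop}
\ee
Both Gaussian centers equal $p$. From now on $\mu=n\cdot p$ and $\nu=n^*\!\cdot p$ denote the common values of the means. We have $U=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$, $\Phi_\emptyset=m^2(\alpha_1+\alpha_2)$ and
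\be
C=\frac1U\begin{pmatrix}\alpha_2+\alpha_3&\alpha_3\\ \alpha_3&\alpha_1+\alpha_3\end{pmatrix},\qquad
\beta^{\{1\}}=\nu\Big(\frac{U}{\alpha_2+\alpha_3},\,0\Big),\qquad \beta^{\{1,2\}}=\nu\,(\alpha_1,\alpha_2).
\ee
The two permutations in (\ref{flags}) are exchanged by $k_1\leftrightarrow k_2$. For the identity permutation, substitute
\be
\alpha_1=\lambda(1-v),\qquad\alpha_2=\lambda v,\qquad\alpha_3=\lambda v(v-t)/t,\qquad 0<t<v<1 .
\ee
With $\bar t=1-t$, this gives $\beta^{\{1\}}_1=\nu\lambda\bar t$, $V=\nu^2\lambda^2v\bar t$ and
\bea
d^3\alpha\,U^{-D/2}&=&(\lambda v)^{2\epsilon-2}\,t^{-\epsilon}\,\bar t^{\,\epsilon-2}\,d\lambda\,dv\,dt,\nonumber\\
\sum_lu_l\Phi_{S_l}&=&\lambda m^2\,[1-w(u_1\bar t+u_2)] .
\eea
The $\lambda$ and $v$ integrals are elementary. We expand in $w$, for $|w|<1$, using
\be
\int du\,(u_1\bar t+u_2)^N=\frac{N!}{(N+2)!}\sum_{l=0}^N\bar t^{\,l}.
\ee
Adding the two equal permutations, we find
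\bea
T&=&\frac{2\pi^D\nu^2}{(m^2)^{1+2\epsilon}}\sum_{N=0}^\infty\frac{\Gamma(N+1+2\epsilon)}{(N+2)!}\,c_N\,w^N, \label{Tseries}\\
c_N&=&\int_0^1dt\,\frac{t^{-\epsilon}-t^{\epsilon}}{2\epsilon}\sum_{l=0}^N\bar t^{\,l+\epsilon-1}
=\frac{\B(\epsilon,N+1+\epsilon)-\B(-\epsilon,N+1+\epsilon)-\B(\epsilon,\epsilon)}{2\epsilon}. \label{cN}
\eea
The sum of beta functions telescopes because $\B(a+1,b)=\B(a,b)-\B(a,b+1)$, and $\B(-\epsilon,\epsilon)=0$. Each of the three terms gives a Gauss series. With
\be
G\equiv\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{\Gamma(1+\epsilon)},
\ee
the scalar tadpole is
\be
T=\frac{\pi^D\nu^2\,\Gamma^2(1+\epsilon)}{2\epsilon^2\,(m^2)^{1+2\epsilon}}
\Big\{G\,F(1+\epsilon,1+2\epsilon;3)-2F(1,1+2\epsilon;3)+F(1,1+\epsilon;3)\Big\}. \label{T}
\ee
It extends to all Euclidean momenta by analytic continuation in $w$.

For the vector integral we write $k_1=k_{1\perp}+\frac12n^*(n\cdot k_1)+\frac12n\,(n^*\!\cdot k_1)$. The transverse part averages to $p_\perp$, so that
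\be
T^\kappa=p_\perp^\kappa\,T+\tfrac12n^{*\kappa}\,T_++\tfrac12n^\kappa\,T_- ,
\ee
where $T_+$ and $T_-$ have the numerators $n\cdot k_1$ and $n^*\!\cdot k_1$.

In $T_+$ one denominator cancels, by Sec.~\ref{dependent}. Exchanging $k_1$ and $k_2$, we use (\ref{flags}) with $R=1$ and $\beta=u\nu\lambda\bar t$. The $v$ integral is $(t^{2\epsilon-1}-1)/(1-2\epsilon)$, and for $0<{\rm Re}\,\epsilon<1/2$ we get
\bea
T_+&=&\frac{\pi^D\nu}{(1-2\epsilon)(m^2)^{2\epsilon}}\sum_{N=0}^\infty\frac{\Gamma(N+2\epsilon)}{(N+1)!}\big[\B(\epsilon,N+\epsilon)-\B(1-\epsilon,N+\epsilon)\big]w^N\nonumber\\
&=&\frac{\pi^D\nu\,\Gamma^2(1+\epsilon)}{2\epsilon^2(1-2\epsilon)(m^2)^{2\epsilon}}\Big\{2F(1,\epsilon;2)-G\,F(\epsilon,2\epsilon;2)\Big\}. \label{Tplus}
\eea

In $T_-$ we insert $y_1$. By symmetry, this is the same as inserting $y_1+y_2=\nu(2u_0+u_1t/v)$ in the identity permutation alone. The same integrations give
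\bea
T_-&=&\frac{\pi^D\nu^3}{(m^2)^{1+2\epsilon}}\sum_{N=0}^\infty\frac{\Gamma(N+1+2\epsilon)}{(N+3)!}\,(2c_N+d_N)\,w^N, \label{Tmseries}\\
d_N&=&\int_0^1dt\,\frac{t^\epsilon-t^{1-\epsilon}}{1-2\epsilon}\sum_{l=0}^N(l+1)\,\bar t^{\,l+\epsilon-1}. \label{dN}
\eea
Induction on $N$ shows that
\be
\sum_{l=0}^N(l+1)\B(a+2,l+\epsilon)=\B(a,\epsilon)-\B(a,N+1+\epsilon)-(N+1)\B(a+1,N+1+\epsilon).
\ee
Using this with $a=\epsilon-1$ and $a=-\epsilon$, we have
\be
d_N=\frac{\B(\epsilon,\epsilon)}{1-\epsilon}+\frac{\epsilon(N+3)-1}{(1-\epsilon)(1-2\epsilon)}\B(\epsilon,N+1+\epsilon)+\frac{1-\epsilon}{1-2\epsilon}\B(-\epsilon,N+1+\epsilon),
\ee
and therefore
\bea
T_-&=&\frac{\pi^D\nu^3\,\Gamma^2(1+\epsilon)}{6\epsilon^2\,(m^2)^{1+2\epsilon}}\Big\{\frac{1-3\epsilon+\epsilon^2}{1-2\epsilon}\,G\,F(1+\epsilon,1+2\epsilon;4)-\frac{2(1-2\epsilon)}{1-\epsilon}F(1,1+2\epsilon;4)\nonumber\\
&&\hspace{2cm}+\frac{(1-4\epsilon+2\epsilon^2)F(1,1+\epsilon;4)+3\epsilon^2F(1,1+\epsilon;3)}{(1-\epsilon)(1-2\epsilon)}\Big\}. \label{Tminus}
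\eea

Two of these integrals occur in the two-loop quark self-energy. Apart from its constant numerator, the integral $I_1$ in Eq.~(10) of \cite{LW2} is $T_+$. The spider-diagram integral in Eq.~(8) of \cite{LW2}, shown there to be finite, is $-T/2$ times its constant numerator. This follows by symmetrizing in the two loop momenta and using
\be
\frac{1}{z_1(z_1-z_2)}+\frac{1}{z_2(z_2-z_1)}=-\frac{1}{z_1z_2}.
\ee

\section{Conclusions}

We have integrated the ML denominators exactly at every loop order. Equations (\ref{main}) and (\ref{tensor}), with the reduction of Sec.~\ref{dependent}, cover arbitrary masses, exponents and numerators. They require no parameters beyond those of the covariant graph. For a general graph those remaining integrals still have to be done, as in a covariant gauge. We have done them for the two-loop massive tadpoles, which turn out to be Gauss functions of the same variable $w$ as the one-loop tadpoles of \cite{SS}.

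\section{Appendix}

\subsection{Scalar case}

We first recover the one-loop result. For the propagator $(k-p)^2+m^2$ and one denominator $n\cdot k$, we have $C=1/\alpha$, $\beta=u\alpha\nu$ and $y=(1-u)\nu$. With $\omega=i-D/2$, Eq.~(\ref{flags}) gives
\bea
\int\frac{d^Dk\;(n^*\!\cdot k)^l}{[(k-p)^2+m^2]^i(n\cdot k)^j}
&=&\frac{\pi^{D/2}\nu^{j+l}\,\Gamma(\omega+j)}{\Gamma(i)\,(j-1)!}\int_0^1\frac{u^{j-1}(1-u)^l\,du}{(m^2+\mu\nu u)^{\omega+j}}\nonumber\\
&=&\frac{\pi^{D/2}\nu^{j+l}\,\Gamma(\omega+j)\,l!}{(m^2)^{\omega+j}\,\Gamma(i)\,(j+l)!}\,F(j,\omega+j;1+j+l). \label{oneloop}
\eea
For $l=0$ the first line is the Euclidean form of Alfaro's formula \cite{Alfaro1}. The second line is the $w$ solution of \cite{SS}, where $i$, $j$ and the mass term in the propagator have the opposite signs.

We now take the two-loop scalar integral to $D=4$. Put $x=-w$ and $X=1+x$, and define
\be
\varphi=\zeta(2)-\Li_2(x/X),\qquad \psi=2\zeta(3)-2\Li_3(1/X)-\ln X\;\Li_2(1/X).
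\ee
Differentiation and Euler's reflection formula give $\varphi'=-\ln X/(xX)$ and $\psi'=\varphi/X$, with $\psi=0$ at $x=0$.

The integral in (\ref{cN}) is regular at $\epsilon=0$. There $c_N=\zeta(2)+\sum_{l=1}^NH_l/l$, where $H_l$ is the harmonic number. Since $\sum_{l\ge1}H_l(-x)^l/l=-\Li_2(x/X)$, we have $\sum_Nc_N(-x)^N=\varphi/X$. Writing $T=\pi^4m^2f(x)/\mu^2$, Eq.~(\ref{Tseries}) becomes $f''=2\varphi/X$ with $f(0)=f'(0)=0$. Hence
\be
T\big|_{D=4}=\frac{\pi^4m^2}{(n\cdot p)^2}\,f(x),\qquad f(x)=2X\psi-2x\varphi-\ln^2X .
\ee
This behaves as $\pi^4\zeta(2)\nu^2/m^2$ for small $x$, and tends to $4\pi^4\zeta(3)\,\nu/\mu$ as $m\to0$.

\subsection{Vector case}

At one loop, (\ref{tensor}) amounts to applying $p^\kappa+(n^\kappa\partial_\mu+n^{*\kappa}\partial_\nu)/2\alpha$ to $K=(1-e^{-\alpha\mu\nu})/\mu$. The result is
\bea
\int\frac{d^Dk\;k^\kappa}{[(k-p)^2+m^2]\,n\cdot k}&=&\frac{\pi^{D/2}\,\Gamma(\epsilon)}{(m^2)^\epsilon}\Big\{p^\kappa\nu\,F(1,\epsilon;2)-\frac{n^\kappa\nu^2}{4}F(2,\epsilon;3)\nonumber\\
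&&\hspace{2.2cm}-\frac{n^{*\kappa}m^2}{2(1-\epsilon)}(1-w)^{1-\epsilon}\Big\}.
\eea
This agrees with \cite{SS}, where the denominator is normalized as $2n\cdot k$.

At two loops, $T_-$ is finite. Equation (\ref{dN}) gives $d_N=N+1$ at $\epsilon=0$. Writing $T_-=\pi^4m^4f_-(x)/\mu^3$, we get $f_-'''=f''+X^{-2}$ from (\ref{Tmseries}), with $f_-={\cal O}(x^3)$. Thus $f_-'=f+x-\ln X$, and
\be
T_-\big|_{D=4}=\frac{\pi^4m^4}{(n\cdot p)^3}\Big\{X^2\psi-\frac{x(2+3x)}{2}\,\varphi-\Big(x+\frac34\Big)\ln^2X+\frac X2\,(x-\ln X)\Big\}.
\ee

The divergences of the vector integral are all in $T_+$. With $\Lambda=(X/x)\ln X$, the required expansions are
\bea
G&=&1+2\zeta(2)\epsilon^2+{\cal O}(\epsilon^3),\nonumber\\
F(1,\epsilon;2)&=&\frac{X^{1-\epsilon}-1}{(1-\epsilon)x}=1+\epsilon(1-\Lambda)+\epsilon^2\Big(1-\Lambda+\frac\Lambda2\ln X\Big)+{\cal O}(\epsilon^3),\nonumber\\
F(\epsilon,2\epsilon;2)&=&1+2\epsilon^2\sum_{N\ge1}\frac{w^N}{N^2(N+1)}+{\cal O}(\epsilon^3)=1+2\epsilon^2\big[\Li_2(-x)-1+\Lambda\big]+{\cal O}(\epsilon^3).\qquad
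\eea
Substituting them in (\ref{Tplus}), we obtain
\bea
T_+&=&\frac{\pi^D\,(n^*\!\cdot p)\,\Gamma^2(1+\epsilon)}{(1-2\epsilon)(m^2)^{2\epsilon}}\Big\{\frac1{2\epsilon^2}+\frac{1-\Lambda}{\epsilon}+2(1-\Lambda)+\frac\Lambda2\ln X\nonumber\\
&&\hspace{3.6cm}-\,\zeta(2)-\Li_2(-x)+{\cal O}(\epsilon)\Big\}. \label{Tplusexp}
\eea

The poles provide an independent check. Leibbrandt and Williams reduce this integral, up to finite terms, to $\pi^{D/2}\Gamma(\epsilon)(1+\epsilon)/(1-\epsilon)$ times the one-loop integral with $i=1+\epsilon$ and $j=1$; see Eq.~(20) of \cite{LW2}. By (\ref{oneloop}), their expression is
\be
\frac{\pi^D\nu\,\Gamma(1+2\epsilon)}{(m^2)^{2\epsilon}}\Big\{\frac{1}{2\epsilon^2}+\frac{2-\Lambda}{\epsilon}+{\cal O}(1)\Big\}.
\ee
Both poles agree with (\ref{Tplusexp}), which also supplies the finite part.

\begin{thebibliography}{99}

\bibitem{ML} S. Mandelstam, Nucl. Phys. {\bf B 213} (1983) 149; G. Leibbrandt, Phys. Rev. {\bf D 29} (1984) 1699.

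\bibitem{Books} A. Bassetto, G. Nardelli and R. Soldati, {\em Yang-Mills Theories in Algebraic Non-Covariant Gauges}, World Scientific (1991); G. Leibbrandt, {\em Noncovariant Gauges}, World Scientific (1994).

\bibitem{SS} A. T. Suzuki and T. Suzuki, {\em Scalar and vector one-loop massive tadpole light-front gauge Feynman integrals}, arXiv:2209.13621.

\bibitem{Alfaro1} J. Alfaro, {\em Mandelstam-Leibbrandt prescription}, arXiv:1603.06453.

\bibitem{Alfaro2} J. Alfaro, {\em Generalized Mandelstam-Leibbrandt regularization}, arXiv:2510.01200.

\bibitem{LW1} G. Leibbrandt and J. D. Williams, {\em Two-loop quark self-energy in a new formalism (I): Overlapping divergences}, arXiv:hep-th/9410130.

\bibitem{LW2} G. Leibbrandt and J. D. Williams, Nucl. Phys. {\bf B 566} (2000) 373, arXiv:hep-th/9911207. Equation numbers refer to the arXiv version.

\bibitem{SSch} A. T. Suzuki and A. G. M. Schmidt, Phys. Lett. {\bf B 494} (2000) 332, arXiv:hep-th/0009232.

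\bibitem{Operatope} K. Budzik, D. Gaiotto, J. Kulp, J. Wu and M. Yu, JHEP {\bf 07} (2023) 127.

\bibitem{BT} A. Ben-Tal and M. Teboulle, Linear Algebra Appl. {\bf 139} (1990) 165.

\bibitem{Brion} M. Brion, Ann. Sci. \'Ecole Norm. Sup. {\bf 21} (1988) 653; J. Lawrence, Math. Comp. {\bf 57} (1991) 259.

\bibitem{BS} J.-E. Bj\"ork and H. Samuelsson, J. Reine Angew. Math. {\bf 649} (2010) 33.

\end{thebibliography}
\end{document}
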